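\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tmod}{\theta_S^{\mathrm{mod}}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Fitting ideals of $p$-ramified Iwasawa modules by descent]
{Fitting ideals of $p$-ramified Iwasawa modules: a short proof by descent}
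\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Greither, Kataoka and Kurihara for the Fitting ideal of the $p$-ramified Iwasawa module of an abelian extension of totally real fields. It starts from the classical theorems of Iwasawa, Deligne--Ribet and Wiles, and needs neither Galois cohomology nor the equivariant main conjecture. The main point is that the relevant auxiliary module need not be shown beforehand to have finite projective dimension. This follows, together with the value of its Fitting ideal, from an elementary descent lemma.
\end{abstract}

\maketitle

{\it\small \tableofcontents\par}

\section*{Introduction}

The classical main conjecture describes an Iwasawa module one character at a time. The Fitting ideal over the full Iwasawa algebra is a finer invariant, and its computation usually calls for equivariant machinery. The purpose of this paper is to show that, for the $p$-ramified Iwasawa module of a totally real field with vanishing $\mu$-invariant, the classical theory is enough.

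We first fix notation. Let $p$ be an odd prime and $K/k$ a finite abelian extension of totally real number fields. Write $K_\infty$ and $k_\infty$ for the cyclotomic $\Z_p$-extensions, and set $\GG=\Gal(K_\infty/k)$ and $\RR=\Z_p[[\GG]]$. For a finite set $S$ of finite places of $k$, we write $X_S$ for the Galois group over $K_\infty$ of its maximal abelian pro-$p$ extension that is unramified outside $S$. The case of interest is the set $S_p$ of places above $p$.

When only places above $p$ ramify in $K/k$, the ideal $\Fitt_\RR(X_{S_p})$ was found by Greither, Kurihara and Tokio \cite{GK15, GK17, GKT}. Arbitrary ramification is covered by the following theorem of Greither, Kataoka and Kurihara, which is the result we reprove. The objects on its right hand side are recalled in Section~\ref{sec:ingr}.

\begin{thm}[{\cite[Theorem 0.1]{GKK}}]\label{thm:main}
Let $S$ be a finite set of finite places of $k$ containing $S_p$ and all places ramified in $K$, and assume that $S'=S\setminus S_p$ is non-empty. If $X_{S_p}$ has $\mu$-invariant zero, then
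\[
\Fitt_\RR(X_{S_p})=\Fitt^{[1]}_\RR(Z^0_{S'})\,\tmod .
\]
\end{thm}

As in \cite{GKK}, it suffices to find an exact sequence
\begin{equation}\label{eq:ses}
0\to X_{S_p}\to P\to Z^0_{S'}\to 0
\end{equation}
with $\pd_\RR(P)\le 1$ and $\Fitt_\RR(P)=(\tmod)$. In \cite[\S\S 2--3]{GKK}, the module $P$ is the cohomology of a mapping cone. Its projective dimension is bounded using the perfectness of Galois cohomology complexes and local and global duality. Its Fitting ideal is then obtained from the determinant functor, the equivariant main conjecture of Ritter and Weiss, a comparison of complexes due to Nickel \cite{Nic}, and a computation of a local determinant at each place in $S'$.

None of these steps is needed here, because we argue in the opposite order. We compute the Fitting ideal first and read off the projective dimension from it. Wiles's theorem shows that $J=(\tmod)^{-1}\Fitt_\RR(P)$ is an ideal of finite index in $\RR$. Now let $U$ be the Sylow $p$-subgroup of $\Gal(K_\infty/k_\infty)$. The coinvariants $P_U$ have no non-zero finite submodule, so the image of $J$ in the regular ring $\Z_p[[\GG/U]]$ is principal. Being of finite index, this image is the unit ideal, and hence $J=\RR$. Cramer's rule then gives $\pd_\RR(P)\le1$.

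Section~\ref{sec:alg} contains the construction of $P$ and the descent lemma just sketched. In Section~\ref{sec:arith} we check the hypotheses of the lemma, which proves Theorem~\ref{thm:main}. Since the work of Johnston and Nickel \cite{JN}, the equivariant main conjecture used in \cite{GKK}, and with it Theorem~\ref{thm:main}, is known without the hypothesis on $\mu$. Subsection~\ref{ss:mu} shows that our argument yields this extension too, if one quotes their theorem at a single point.

\begin{rem}
Several of the ingredients are due to others. The sequence \eqref{eq:ses} and its use come from \cite{GKK}. Our construction of $P$ is a dual form, adapted to $X_{S_p}$, of Kataoka's construction of modules whose coinvariants describe class groups \cite[Theorems 1.2--1.4 and \S 3.1]{Kat26}. That construction builds on Gruenberg's translation functor, and is applied in \cite{Kat26} to the class number formula and to a duality theorem. Treating the height one primes above $p$ separately, so as to deduce equivariant statements from Wiles's theorem when $\mu=0$, is a familiar method; see \cite{RW, BG, GP, JN}. In those works it is applied to modules or complexes already known to have finite projective dimension. What we believe to be new is that Lemma~\ref{lem:descent} makes such knowledge unnecessary. In spirit this is close to Sinnott's proof of Kida's formula by $p$-adic $L$-functions \cite{Sin}.
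\end{rem}

\section{Ingredients for the proof}\label{sec:ingr}

This section recalls the definitions behind Theorem~\ref{thm:main} and states the results that we quote. The sets $S$ and $S'$ are always as in that theorem, but no assumption on $\mu$ is made before Subsection~\ref{ss:proof}.

\subsection{Group rings}

Put $H=\Gal(K_\infty/k_\infty)$, and let $U$ be its Sylow $p$-subgroup. Choose a splitting $\GG=H\times\Gamma$ with $\Gamma\simeq\Z_p$, and a topological generator $\gamma$ of $\Gamma$. With $\Lambda=\Z_p[[\Gamma]]$ we have $\RR=\Lambda[H]$ and $\Frac(\RR)=\Frac(\Lambda)[H]$. The subscript $(p)$ denotes localization with respect to $\Lambda\setminus p\Lambda$. This localization kills every module that is finitely generated over $\Z_p$. Since $\Lambda$ is factorial,
\begin{equation}\label{eq:cap}
\RR=\RR[1/p]\cap\RR_{(p)} .
\end{equation}

For a character $\chi\colon H\to\overline{\Q}_p^\times$, put $\Lambda_\chi=\Z_p[\chi(H)][[\Gamma]]$. We write $a\mapsto a_\chi$ for the surjection $\RR\to\Lambda_\chi$ induced by $\chi$, and also for its extension to $\Frac(\RR)$. For a module $M$ we put $M_\chi=M\otimes_\RR\Lambda_\chi$, while for an ideal $J$ we let $J_\chi$ denote its image. Taking characters up to conjugacy over $\Q_p$, we have
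\begin{equation}\label{eq:dec}
\RR[1/p]=\prod_{\chi}\Lambda_\chi[1/p],
\qquad
\Lambda[H/U]=\prod_{\chi(U)=1}\Lambda_\chi .
\end{equation}

\begin{lem}\label{lem:unit}
Let $J$ be an ideal of $\RR$ or of $\RR_{(p)}$. If $1\in J_\chi$ for every $\chi$ that is trivial on $U$, then $1\in J$.
\end{lem}

\begin{proof}
Both rings are finite over a local ring of residue characteristic $p$. So every maximal ideal contains $p$, and therefore contains $u-1$ for all $u\in U$. The claim now follows from the second decomposition in \eqref{eq:dec}.
\end{proof}

\subsection{Definition of $Z^0_{S'}$ and of $\Fitt^{[1]}_\RR$}

Let $F$ be an intermediate field of $K_\infty/k_\infty$. It has finitely many places above $S'$. We let $Z^0(F)$ be the module of $\Z_p$-linear combinations of these places whose coefficients sum to zero, and put $Z^0_{S'}=Z^0(K_\infty)$. Thus, if $\GG_v\subset\GG$ is the decomposition group of $v$, the sequence
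\begin{equation}\label{eq:Z}
0\to Z^0_{S'}\to\bigoplus_{v\in S'}\Z_p[\GG/\GG_v]\to\Z_p\to0
\end{equation}
is exact.

Given an exact sequence $0\to Y\to P\to Z\to0$ of finitely generated torsion $\RR$-modules with $\pd_\RR(P)\le1$, one defines
\begin{equation}\label{eq:shift}
\Fitt^{[1]}_\RR(Z)=\Fitt_\RR(P)^{-1}\Fitt_\RR(Y).
\end{equation}
This fractional ideal depends only on $Z$, by \cite[Theorem 2.6 and Proposition 2.7]{Kat20}.

\subsection{Definition of $\tmod$}

Fix embeddings of $\overline{\Q}$ into $\mathbb{C}$ and $\overline{\Q}_p$, and let $\kappa$ be the cyclotomic character. Below, $\psi$ runs over the characters of $\GG$ of finite order and $n$ over the positive multiples of $p-1$. By Deligne and Ribet \cite{DR} (see also \cite{Ser}), there is a unique $\theta_S\in\Frac(\RR)^\times$ such that
\begin{equation}\label{eq:DR}
(\gamma-1)\theta_S\in\RR,
\qquad
(\kappa^n\psi)(\theta_S)=L_S(1-n,\psi).
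\end{equation}
Here $L_S$ is the $L$-function without the Euler factors at $S$.

For $v\in S'$, let $N(v)$ be the absolute norm of $v$, let $\TT_v\subset H$ be the inertia group, and let $\sigma_v\in\GG_v$ be a lift of the arithmetic Frobenius. The element $\sigma_v$ has infinite order, since $\kappa^n(\sigma_v)=N(v)^n$. Using the idempotent $e_v=(\#\TT_v)^{-1}\sum_{\tau\in\TT_v}\tau$ of $\RR[1/p]$, we define two elements of $\Frac(\RR)^\times$ by
\begin{equation}\label{eq:theta}
\LL=\theta_S\prod_{v\in S'}\bigl(1-N(v)^{-1}e_v\sigma_v\bigr)^{-1},
\qquad
\tmod=\LL\prod_{v\in S'}(1-e_v\sigma_v).
\end{equation}
The value $(\kappa^n\psi)(e_v\sigma_v)$ is $\psi(\sigma_v)N(v)^n$ if $\psi(\TT_v)=1$, and is $0$ otherwise. Therefore
\[
(\kappa^n\psi)(\tmod)=L_S(1-n,\psi)\prod_{v\in S',\ \psi(\TT_v)=1}
\frac{1-\psi(\sigma_v)N(v)^n}{1-\psi(\sigma_v)N(v)^{n-1}} .
\]
These values determine $\tmod$, so it is the element defined in \cite[\S 1.2]{GKK}. In the same way, $\LL$ interpolates the primitive $L$-functions with only the Euler factors above $p$ removed. In other words, $\LL_\chi$ is the usual $p$-adic $L$-function of $\chi$, where $\chi$ is viewed as a character of $\GG/\Gamma$.

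\subsection{The theorems of Iwasawa and Wiles}

For an intermediate field $F$ of $K_\infty/k_\infty$, let $X(F)$ be the Galois group of the maximal abelian pro-$p$ extension of $F$ unramified outside $p$. Thus $X(K_\infty)=X_{S_p}$. Note that $F$ is the cyclotomic $\Z_p$-extension of the totally real number field $F^\Gamma$.

\begin{thm}[{Iwasawa \cite[Theorems 17 and 18]{Iwa}}]\label{thm:Iw}
The $\Lambda$-module $X(F)$ is finitely generated and torsion, and it has no non-zero finite submodule.
\end{thm}

See also \cite[(10.3.25) and (11.3.2)]{NSW}. For the main conjecture, put $h_\chi=\gamma-1$ if $\chi=1$, and $h_\chi=1$ otherwise.

\begin{thm}[{Wiles \cite[Theorems 1.3 and 1.4]{Wil}}]\label{thm:W}
Let $\chi$ be a character of $H$, and let $c_\chi\in\Lambda_\chi$ generate the characteristic ideal of $(X_{S_p})_\chi$.
\begin{enumerate}
\item The quotient $h_\chi\LL_\chi/c_\chi$ is a unit of $\Lambda_\chi[1/p]$.
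\item If the order of $\chi$ is prime to $p$, then it is a unit of $\Lambda_\chi$.
\end{enumerate}
\end{thm}

The translation of \cite[Theorem 1.4]{Wil} into a statement on $p$-ramified modules is recalled in \cite[\S 4]{dJN}. The theorem is often stated for the field cut out by $\chi$. This makes no difference, by the standard fact that $(X_{S_p})_V\to X(K_\infty^V)$ has finite kernel and cokernel for $V=\Ker\chi$.

\section{Proof of the theorem (I)}\label{sec:alg}

This is the algebraic half of the proof, in which $L$-functions play no role.

\subsection{The module $P$}

Let $k_S$ be the maximal extension of $k$ unramified at all finite places outside $S$, and write $G_F=\Gal(k_S/F)$. Let $\Omega$ be the set of places of $k_S$ above $S'$. It is a finite disjoint union of quotients of $G_k$ by decomposition groups, and so it is a non-empty profinite space with a continuous action of $G_k$. Pontryagin duals $(-)^\vee$ carry the contragredient action.

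\begin{defn}
Let $C$ be the group of locally constant functions $\Omega\to\Q_p/\Z_p$ modulo the constant functions. It is a discrete $G_k$-module via $(gf)(w)=f(g^{-1}w)$. We define a compact $\RR$-module by
\[
P=(C^{G_{K_\infty}})^\vee .
\]
\end{defn}

\begin{prop}[{cf.\ \cite[\S 3.1]{Kat26}}]\label{prop:P}
Let $V$ be a subgroup of $H$ and $F=K_\infty^V$. Then there is an exact sequence of $\RR$-modules
\[
0\to X(F)\to P_V\to Z^0(F)\to0 .
\]
\end{prop}

\begin{proof}
The dual of $P_V$ is $C^{G_F}$. A function $f$ represents an element of $C^{G_F}$ if and only if, for every $g\in G_F$, the difference
\[
\phi_f(g)=f(gw)-f(w)
\]
is independent of $w\in\Omega$. In that case $\phi_f\colon G_F\to\Q_p/\Z_p$ is a continuous homomorphism that vanishes on the stabilizer of every $w\in\Omega$.

Every homomorphism $\phi$ with these properties occurs. Indeed, the $G_F$-orbits in $\Omega$ correspond to the places of $F$ above $S'$. They are closed and finite in number, hence open. If $w_1,\dots,w_r$ represent them, then $f(gw_i)=\phi(g)$ defines a locally constant function with $\phi_f=\phi$.

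These $\phi$ are the characters of $G_F$ of $p$-power order that are totally split at the places above $S'$. At such a place the residue field of $F$ contains the $\Z_p$-extension of a finite field, so it has no extension of degree $p$. Being totally split there is thus the same as being unramified. Hence the $\phi$ in question are exactly the elements of $X(F)^\vee$.

Finally, $\phi_f=0$ means that $f$ is a function on the set of orbits. Such functions, taken modulo constants, form the group $Z^0(F)^\vee$. We have obtained an exact sequence
\[
0\to Z^0(F)^\vee\to C^{G_F}\to X(F)^\vee\to0 .
\]
It is $\GG$-equivariant because $\phi_{\sigma f}(g)=\phi_f(\sigma^{-1}g\sigma)$ for $\sigma\in G_k$. Its dual is the required sequence.
\end{proof}

\subsection{The descent lemma}

We use freely that Fitting ideals commute with base change.

\begin{lem}\label{lem:descent}
Let $M$ be a finitely generated torsion $\RR$-module and let $\theta\in\Frac(\RR)^\times$. Suppose that
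\begin{itemize}
\item[(a)] $M_U$ has no non-zero finite submodule;
\item[(b)] $\Fitt_\RR(M)\,\RR[1/p]=\theta\,\RR[1/p]$;
\item[(c)] $\Fitt_\RR(M)\,\RR_{(p)}=\theta\,\RR_{(p)}$.
\end{itemize}
Then $\Fitt_\RR(M)=\theta\RR$ and $\pd_\RR(M)\le1$.
\end{lem}

\begin{proof}
Put $J=\theta^{-1}\Fitt_\RR(M)$. By (b), (c) and \eqref{eq:cap}, this is an ideal of $\RR$. It contains a power of $p$ by (b), and an element of $\Lambda\setminus p\Lambda$ by (c). So it has finite index.

Let $\chi$ be trivial on $U$. By \eqref{eq:dec}, $M_\chi$ is a direct summand of $M_U$, so it has no non-zero finite submodule. Since $\Lambda_\chi$ is a regular local ring of dimension two, the Auslander--Buchsbaum formula gives $\pd_{\Lambda_\chi}(M_\chi)\le1$. The torsion module $M_\chi$ is therefore presented by a square matrix, and $\theta_\chi J_\chi=\Fitt_{\Lambda_\chi}(M_\chi)$ is principal. Thus $J_\chi$ is a principal ideal of finite index in $\Lambda_\chi$, which forces $J_\chi=\Lambda_\chi$. Lemma~\ref{lem:unit} now gives $J=\RR$.

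The second assertion is a known consequence of the first (see \cite{Lip, CG}), and we recall the reason. As $\RR$ is a finite product of local rings, we may work over one factor $R$. Write $M=R^d/N$. The ideal $\theta R$ is generated by the determinants of the $d\times d$ matrices with columns in $N$. Since $R$ is local, one of these determinants, say $\det A$, already generates it, and so is a non-zero-divisor. For $x\in N$, Cramer's rule shows that the entries of $(\det A)A^{-1}x$ are again determinants of this kind. Hence $A^{-1}x\in R^d$. This proves $N=AR^d\simeq R^d$.
\end{proof}

\section{Proof of the theorem (II)}\label{sec:arith}

We now verify the hypotheses of Lemma~\ref{lem:descent} for $M=P$ and $\theta=\tmod$. Proposition~\ref{prop:P} with $V=1$ gives the sequence \eqref{eq:ses}, so $P$ is finitely generated and torsion by Theorem~\ref{thm:Iw}. The same proposition with $V=U$ gives condition (a), because $Z^0(K_\infty^U)$ is $\Z_p$-free and $X(K_\infty^U)$ has no non-zero finite submodule.

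\subsection{Inverting $p$}

Condition (b) is a restatement of the classical main conjecture.

\begin{prop}\label{prop:b}
We have $\Fitt_\RR(P)\,\RR[1/p]=\tmod\,\RR[1/p]$.
\end{prop}

\begin{proof}
For a finitely generated torsion module $M$, write $\FF(M)=\Fitt_\RR(M)\,\RR[1/p]$. By \eqref{eq:dec}, $\RR[1/p]$ is a product of principal ideal domains. So $\FF$ is multiplicative in short exact sequences, and the $\chi$-component of $\FF(M)$ is generated by the characteristic ideal of $M_\chi$. The $\chi$-component of $\FF(\Z_p)$ is $(h_\chi)$, so Theorem~\ref{thm:W}(1) says that $\FF(X_{S_p})=\LL\,\FF(\Z_p)$. Since $\TT_v$ and $\sigma_v$ generate $\GG_v$ topologically, we also have $\Q_p[\GG/\GG_v]=\RR[1/p]/(1-e_v\sigma_v)$. Now \eqref{eq:ses}, \eqref{eq:Z} and \eqref{eq:theta} give
\[
\FF(P)=\FF(X_{S_p})\,\FF(\Z_p)^{-1}\prod_{v\in S'}(1-e_v\sigma_v)=\tmod\,\RR[1/p].
\qedhere
\]
\end{proof}

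\subsection{Localizing at $(p)$}

Over $\RR_{(p)}$, the modification of $\theta_S$ only changes it by a unit. The key fact is the integrality of $(N(v)-1)e_v$, which also appears in \cite[\S 3.4]{GKK}.

\begin{lem}\label{lem:loc}
\begin{enumerate}
\item For $v\in S'$ and $a\in\Z_p$, the element $a-\sigma_v$ is a unit of $\RR_{(p)}$.
\item We have $\tmod\,\RR_{(p)}=\theta_S\,\RR_{(p)}\subset\RR_{(p)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $m=\#H$. Then $\sigma_v^m$ is a non-trivial element of $\Gamma$. So $a^m-\sigma_v^m$ lies in $\Lambda\setminus p\Lambda$, and it is a multiple of $a-\sigma_v$.

(2) The inclusion follows from \eqref{eq:DR}. Let $v\in S'$ and $q=N(v)$. By local class field theory, $\TT_v$ is a quotient of the unit group of $k_v$. As $v\nmid p$, the $p$-part of $\#\TT_v$ divides $q-1$, and so $(q-1)e_v\in\RR$. The factor of $\tmod/\theta_S$ at $v$ and its inverse are
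\[
\frac{1-e_v\sigma_v}{1-q^{-1}e_v\sigma_v}=1-\frac{(q-1)e_v\sigma_v}{q-\sigma_v},
\qquad
\frac{1-q^{-1}e_v\sigma_v}{1-e_v\sigma_v}=1+\frac{(q-1)e_v\sigma_v}{q(1-\sigma_v)},
\]
as one checks by setting $e_v=0$ and $e_v=1$. Both lie in $\RR_{(p)}$ by (1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}

Only condition (c) remains, and we show that both of its sides equal $\RR_{(p)}$. The hypothesis on $\mu$ says that $X_{S_p}$ is finitely generated over $\Z_p$. By \eqref{eq:ses} the same holds for $P$. Hence $P_{(p)}=0$ and $\Fitt_\RR(P)\,\RR_{(p)}=\RR_{(p)}$.

Next let $\chi$ be trivial on $U$, so that its order is prime to $p$. The hypothesis on $\mu$ also shows that $p\nmid c_\chi$. By Theorem~\ref{thm:W}(2), $\LL_\chi$ is then a unit of $(\Lambda_\chi)_{(p)}$. By Lemma~\ref{lem:loc}(1), so is
\[
(\tmod)_\chi=\LL_\chi\prod_{v\in S',\ \chi(\TT_v)=1}(1-\sigma_v)_\chi .
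\]
Since $\tmod\in\RR_{(p)}$ by Lemma~\ref{lem:loc}(2), Lemma~\ref{lem:unit} gives $\tmod\,\RR_{(p)}=\RR_{(p)}$.

Lemma~\ref{lem:descent} now shows that $\Fitt_\RR(P)=(\tmod)$ and $\pd_\RR(P)\le1$. We may therefore apply the definition \eqref{eq:shift} to the sequence \eqref{eq:ses}, and we get
\[
\Fitt^{[1]}_\RR(Z^0_{S'})=(\tmod)^{-1}\Fitt_\RR(X_{S_p}).
\]
This is Theorem~\ref{thm:main}. \qed

\begin{rem}
Proposition~\ref{prop:b} and Lemma~\ref{lem:loc} do not use the hypothesis on $\mu$. Together with \eqref{eq:cap}, they show that $\tmod$ always lies in $\RR$, which is \cite[Theorem 1.5]{GKK}. Note also that the appeal to Wiles cannot be avoided. Read backwards, the computation in Proposition~\ref{prop:b} derives Theorem~\ref{thm:W}(1) from the formula of Theorem~\ref{thm:main}.
\end{rem}

\subsection{Removing the hypothesis on $\mu$}\label{ss:mu}

This subsection is not needed for Theorem~\ref{thm:main}. The hypothesis on $\mu$ was used only to check condition (c). Johnston and Nickel, relying on the work of Dasgupta and Kakde on the Brumer--Stark conjecture, have shown that
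\begin{equation}\label{eq:JN}
\Fitt_{\RR_{(p)}}\bigl((X_S)_{(p)}\bigr)=\theta_S\,\RR_{(p)}
\end{equation}
holds unconditionally; see \cite[Theorem 1.1, and Proposition 8.4 with its proof]{JN}. The kernel of the surjection $X_S\to X_{S_p}$ is generated by the inertia groups at the finitely many places above $S'$. These are tame, hence procyclic, so the kernel is finitely generated over $\Z_p$. Together with \eqref{eq:ses}, this gives
\[
(X_S)_{(p)}\simeq(X_{S_p})_{(p)}\simeq P_{(p)} .
\]
Condition (c) now follows from \eqref{eq:JN} and Lemma~\ref{lem:loc}(2). The last paragraph of the proof in Subsection~\ref{ss:proof} then gives the formula of Theorem~\ref{thm:main} for every value of $\mu$.

\end{document}
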